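# Gluskin's theorem for log-concave polytopes with any number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K,K'\subset\mathbb R^n$ be independent symmetric polytopes, each generated by $N$ samples from an isotropic log-concave measure. Giannopoulos and Hmadi proved that $d_{\rm BM}(K,K')\ge cn/\log(1+N/n)$ for $Cn\le N\le e^{\sqrt n}$. We prove that for every $N>n$, with exponentially high probability,
$$d_{\rm BM}(K,K')\ge \frac{c\,r}{\log(N/r)},\qquad r=\min(n,N-n).$$
For $N\ge(1+\delta)n$ we determine the order of the distance, which is the same for every such measure. For $N=n+k\le 2n$ the distance is of order $k$ up to a factor $\log(2n/k)$. We also extend their basis constant estimate from $N\ge Cn^2\log n$ to all $N>n$.

## 1. Introduction

Let $n\ge2$, and let $\mu,\mu'$ be isotropic log-concave probability measures on $\mathbb R^n$. Let $X,X'$ be independent $n\times m$ matrices whose columns $x_j$, $x_j'$ are independent, with laws $\mu$ and $\mu'$ respectively. We consider both models of [GH], up to dilation:

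* the **pure model**: $\Gamma=X$ and $N=m>n$;
* the **enriched model**: $\Gamma=[\sqrt n I_n\ \ X]$ and $N=n+m$, where $m\ge1$.

Put $K=\Gamma B_1^N$, and define $\Gamma',K'$ from $X'$ in the same model. Throughout,
$$k=N-n,\qquad r=\min(n,k),\qquad D=\frac{r}{\log(N/r)}.$$
Note that $N/r\ge2$. The letters $c,C$ denote positive absolute constants.

### Previous results

Gluskin [Gl] proved that spherical random polytopes with a proportional number of vertices are at distance of order $n$. Latała, Mankiewicz, Oleszkiewicz and Tomczak-Jaegermann [LMOT] extended this to independent subgaussian coordinates. Litvak, Rudelson and Tomczak-Jaegermann [LRT, Theorem 2.3] treated a modified spherical model with $2n\le m\le e^n$. Szarek [Sz] constructed spaces with basis constant of order $\sqrt n$; see [MS] for the classical proportional quotient models.

For general log-concave measures, the best results I know are those of Giannopoulos and Hmadi [GH]. With $\mu=\mu'$, they prove that
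$$d_{\rm BM}(K,K')\ge \frac{cn}{\log(1+m/n)}$$
with probability $1-Ce^{-c\sqrt n}$. They require $Cn\le m\le e^{\sqrt n}$ in the pure model and $2n\le m\le e^{\sqrt n}$ in the enriched model. They also bound the basis constant in the pure model below by $c\sqrt{n/\log(1+m/n)}$, with a proof for $Cn^2\log n\le m\le e^{\sqrt n}$. The recent papers [FNY, Fr2] determine the exponent $2/3$ for a different quantity, the largest distance to the cube.

### New results

**Theorem 1.** In both models, and for every $N>n$, the following hold.

**(a)** $d_{\rm BM}(K,K')\ge cD$ with probability at least $1-Ce^{-n}$. (In the enriched model with $m<2n$, the probability is at least $1-Ce^{-c\sqrt n}$.)

**(b)** If $\mu=\mu'$ and $N\ge2n$, then $d_{\rm BM}(K,K')\le C(1+D)$ with probability at least $1-Ce^{-n^{1/4}}$.

**(c)** $d_{\rm BM}(K,K')\le15r$. This holds for any two $n\times N$ matrices $\Gamma,\Gamma'$ of rank $n$.

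**(d)** In the pure Gaussian model, $d_{\rm BM}(K,K')\le C(1+D)^2$ with probability tending to $1$ as $n\to\infty$, uniformly in $N$.

**Theorem 2.** In the pure model, for every $m>n$, the following holds with probability at least $1-Ce^{-n}$. Every projection on $(\mathbb R^n,\|\cdot\|_K)$ of rank between $n/4$ and $3n/4$ has norm at least $c\sqrt D$. Hence the basis constant of this space, and its distance to every space with a $1$-unconditional basis, are at least $c\sqrt D$.

In particular, with high probability:

1. **The order of the distance is universal.** If $\mu=\mu'$ and $N\ge(1+\delta)n$, then
$$d_{\rm BM}(K,K')\asymp_\delta 1+\frac{n}{\log(1+N/n)}.$$
There is no upper restriction on $N$. The upper bound holds for every $\mu$, even when $K$ is far from every ellipsoid.

2. **Nearly square polytopes are far apart.** If $N=n+k$ with $1\le k\le n$, then
$$\frac{ck}{\log(2n/k)}\le d_{\rm BM}(K,K')\le15k.$$
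The same bounds follow for the Banach–Mazur diameter of the class of symmetric polytopes with at most $2(n+k)$ vertices. To my knowledge the lower bound for $k=o(n)$ is new even for Gaussian polytopes.

3. **Linearly many samples give an extremal basis constant.** For $(1+\delta)n\le m\le Cn$ the basis constant in the pure model has order $\sqrt n$, the largest possible.

For $k=o(n)$ I do not close the logarithmic gap in item 2. Part (d) shows that the logarithm cannot simply be deleted. Indeed, by (a) and (d), the Gaussian distance tends to infinity in probability exactly when $(N-n)/\log n\to\infty$ and $\log N=o(n)$.

### Method

We lift an operator to an $N\times N$ coefficient matrix and round that matrix to a lattice. We then apply one small-ball estimate to the whole matrix $X$. For $N\le3n$ we work with $\ker\Gamma$, so that the entropy and the small-ball exponent both have order $nk$ rather than $n^2$.

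The scheme of nets and small balls is Gluskin's, and the singular-value dichotomy below is used in [LMOT, GH]. Discretized coefficient matrices appear in [Ti]. Random rounding is a form of Maurey's empirical method, used for a related problem in [Fr1]. The comparison of random polytopes with centroid bodies comes from [DGT].

## 2. Tools

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Euclidean operator norm, and $P_H$ for the orthogonal projection onto $H$. The norm $\|U\|_{1\to1}$ is the largest $\ell_1$ norm of a column of $U$. We use the following published results.

**(T1)** Orthogonal projections of isotropic log-concave vectors are isotropic and log-concave. By the slicing theorem [KL], such a vector in dimension $d$ has density at most $L^d$, with $L$ absolute. It therefore lies in a given ball of radius $t\sqrt d$ with probability at most $(Ct)^d$. This applies to $X$ as a vector in $\mathbb R^{nm}$, and to $XJ$ when $J$ is a fixed matrix with orthonormal columns.

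**(T2)** For an absolute $C_0\ge1$, we have $\|X\|_{\rm HS}\le C_0\sqrt{nm}$ with probability at least $1-e^{-\sqrt{nm}}$ [Pa]. If $m\le2n$, then $\|X\|\le C_0\sqrt n$ with probability at least $1-Ce^{-c\sqrt n}$ [ALPT].

**(T3)** Let $Z_q=Z_q(\mu)$ be the body with support function $(\mathbb E|\langle x_1,\theta\rangle|^q)^{1/q}$. Then $Z_2=B_2^n$, and $Z_p\subset Z_q\subset C(q/p)Z_p$ for $1\le p\le q$. Also, $\operatorname{vol}(Z_q)^{1/n}\le C\sqrt{q/n}$ for $2\le q\le n$ [Pa; BGVV, Chapter 5].

**(T4)** For $0<\eta\le1$, the rank-$d$ orthogonal projections on $\mathbb R^p$ have an $\eta$-net in operator norm of size at most $(C/\eta)^{d(p-d)}$ [Sz].

We also use Mirsky's inequality for singular values, $\sum_i(s_i(A)-s_i(B))^2\le\|A-B\|_{\rm HS}^2$.

Let $\nu(S)$ be the number of singular values of $S$ that are at least $1/2$. For an operator $S$ on a $p$-dimensional Euclidean space,
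$$\nu(S)+\nu(S-I)\ge p. \tag{1}$$
This holds because no vector satisfies both $|Sy|<|y|/2$ and $|(S-I)y|<|y|/2$.

For $s\ge1$,
$$\#\{z\in\mathbb Z^M:\|z\|_1\le s\}\le\binom{2M+\lfloor s\rfloor}{\lfloor s\rfloor}\le\big(e(1+2M/s)\big)^s, \tag{2}$$
because each such $z$ is a sum of $\lfloor s\rfloor$ elements of $\{0,\pm e_1,\dots,\pm e_M\}$.

**Lemma 3.** Let $A$ be a deterministic translate of an isotropic log-concave $p\times h$ random matrix. Let $1\le d\le p$ and $0<t\le R$. Consider the event that $\|A\|_{\rm HS}\le R\sqrt{dh}$ and that $\|QA\|_{\rm HS}\le t\sqrt{dh}$ for some rank-$d$ orthogonal projection $Q$. Its probability is at most
$$C^{d(p+h)}R^{d(p-d)}\,t^{d(h-p+d)}.$$

*Proof.* Take the net of (T4) with $\eta=t/R$. On the event, some $Q_0$ in the net satisfies $\|Q_0A\|_{\rm HS}\le2t\sqrt{dh}$. For fixed $Q_0$, this has probability at most $(Ct)^{dh}$ by (T1). Take a union bound. ∎

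### Reductions for the lower bounds

Distances and norms of nonzero projections are at least $1$. By decreasing $c$, we may therefore assume in Sections 3 and 4 that $D$ exceeds a large absolute constant. In those sections $\varepsilon$ is a small absolute constant, chosen last; the constants $c,C$ in the intermediate estimates do not depend on it.

Suppose two symmetric bodies in $n$-dimensional Euclidean spaces are at distance at most $a^2$. After scaling, there is an isomorphism $T$ between the corresponding normed spaces such that $T$ and $T^{-1}$ both have norm at most $a$. One of them has at least $n/2$ Euclidean singular values $\ge1$.

Call an operator **$a$-good** if it has norm at most $a$ and at least $n/2$ singular values $\ge1$. Our hypotheses are symmetric in $K,K'$. For Theorem 1(a), it thus suffices to exclude $a$-good operators from $K$ to $K'$, for some $a\ge c\sqrt D$.

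## 3. Lower bounds with few generators

In this section $N\le3n$. Put $E=\ker\Gamma$ and $F=E^\perp$, and define $E',F'$ likewise. Almost surely $\dim E=k$. Since $\Gamma|_F$ maps $P_FB_1^N$ isomorphically onto $K$, we replace $K,K'$ by $P_FB_1^N\subset F$ and $P_{F'}B_1^N\subset F'$.

An operator $T:F\to F'$ of norm at most $a$ has a lift $U$ with
$$P_{F'}U=TP_F,\qquad\|U\|_{1\to1}\le a. \tag{3}$$
To obtain it, choose $Ue_j\in aB_1^N$ projecting to $TP_Fe_j$.

### 3.1 Rounding the lift

**Lemma 4.** There is a deterministic set $\mathcal U$ of at most $e^{Cnk}$ matrices with the following property. For every $N\times N$ matrix $U$ with $\|U\|_{1\to1}\le\varepsilon\sqrt D$ and every $k$-dimensional subspace $E$, some $V\in\mathcal U$ satisfies
$$\|U-V\|_{\rm HS}\le2\varepsilon\sqrt N,\qquad\|(U-V)P_E\|_{\rm HS}\le2\varepsilon\sqrt k. \tag{4}$$

*Proof.* Put $\tau=\varepsilon/\sqrt D$ and
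$$\mathcal U=\Big\{\tau Z: Z\in\mathbb Z^{N\times N},\ \sum_{i,j}|Z_{ij}|\le4ND\Big\}.$$
Since $N/D\le(N/r)^2$ and $N/r\ge2$, (2) gives
$$\log\#\mathcal U\le CND\log(N/r)=CNr\le 3Cnk.$$

Round the entries $U_{ij}$ independently to adjacent points $V_{ij}$ of $\tau\mathbb Z$, so that $\mathbb EV_{ij}=U_{ij}$. Then $\mathbb E|V_{ij}|=|U_{ij}|$ and $\operatorname{Var}V_{ij}\le\tau|U_{ij}|$. Hence $\sum_i\operatorname{Var}V_{ij}\le\varepsilon^2$ for every $j$. For every fixed matrix $B$ this gives
$$\mathbb E\|(U-V)B\|_{\rm HS}^2=\sum_{i,j}\operatorname{Var}(V_{ij})\,|B^Te_j|^2\le\varepsilon^2\|B\|_{\rm HS}^2.$$
Apply this with $B=I$ and $B=P_E$, and note that $\mathbb E\sum_{i,j}|V_{ij}|/\tau\le ND$. By Markov's inequality, each of the three required conditions fails with probability at most $1/4$. So some outcome satisfies all three. ∎

### 3.2 The law of the kernel

Let $\sigma$ be the Haar probability measure on the $k$-dimensional subspaces of $\mathbb R^N$.

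**Lemma 5.** In the pure model, for every Borel set $\mathcal A$ of such subspaces,
$$\mathbb P\big(E\in\mathcal A,\ \|X\|_{\rm HS}\le C_0\sqrt{nN}\big)\le C^{nk}\sigma(\mathcal A).$$

*Proof.* Let $\mathcal M_E=\{Y\in\mathbb R^{n\times N}:Y|_E=0\}$, a subspace of codimension $nk$. The linear Blaschke–Petkantschin formula [SW, Theorem 7.2.1] states that for $\varphi\ge0$,
$$\int\varphi(Y)\,dY=b\int\!\!\int_{\mathcal M_E}\varphi(Y)\det(YY^T)^{k/2}\,dY\,d\sigma(E), \tag{5}$$
where $b$ depends only on $n,N$.

Taking for $\varphi$ the standard Gaussian density gives $1=b(2\pi)^{-nk/2}\,\mathbb E|\det G_n|^k$, where $G_n$ is an $n\times n$ Gaussian matrix. Now $|\det G_n|$ is a product of independent chi variables with $1,\dots,n$ degrees of freedom, so $\mathbb E|\det G_n|\ge(cn)^{n/2}$. By Jensen's inequality, $b\le(C/n)^{nk/2}$.

Let $f$ be the density of $X$. Convolving $f$ with a narrow Gaussian changes the law arbitrarily little in total variation. It also makes the marginal bounds of (T1) hold at every point. We may therefore assume that $\int_{\mathcal M_E}f\le L^{nk}$ for all $E$.

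If $\|Y\|_{\rm HS}\le C_0\sqrt{nN}$, the arithmetic–geometric mean inequality gives $\det(YY^T)\le(C_0^2N)^n$. By (5), the probability in the lemma is at most
$$b\,(C_0^2N)^{nk/2}L^{nk}\sigma(\mathcal A)\le C^{nk}\sigma(\mathcal A).\qquad∎$$

Let $\mathcal G$ be the event $\|X\|_{\rm HS}\le C_0\sqrt{nm}$ in the pure model, and the event $\|X\|\le C_0\sqrt n$ in the enriched model.

**Lemma 6.** Fix a subspace $H\subset\mathbb R^N$ of dimension $h\ge n/8$, and let $0<t\le c$.

(i) In both models, $\mathbb P(\mathcal G,\ \|P_HP_E\|_{\rm HS}\le t\sqrt k)\le(Ct^c)^{nk}$.

(ii) In the pure model with $k\le n/8$, the same bound holds for the event that $\mathcal G$ occurs and some subspace $E_1\subset E$ with $\dim E_1\ge k/2$ satisfies $\|P_HP_{E_1}\|_{\rm HS}\le t\sqrt k$.

*Proof.* **Pure model.** By Lemma 5 it suffices to treat a Haar-distributed $E$, without the event $\mathcal G$. Realize $E$ as the range of an $N\times k$ standard Gaussian matrix $G$. By rotation invariance, $E$ is independent of $G^TG$. Since $\mathbb E\|G\|\le2\sqrt N$, we may add the condition $\|G\|\le4\sqrt N$ at the cost of a factor $2$.

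In (i), put $d=k$ and $E_1=E$. In (ii), put $d=\lceil k/2\rceil$ and shrink $E_1$ to dimension $d$. Let $Q$ be the orthogonal projection onto $G^{-1}(E_1)\subset\mathbb R^k$. The operator $A=G^T|_H$ is a $k\times h$ standard Gaussian matrix, and
$$\|A\|_{\rm HS}\le4\sqrt{Nk},\qquad\|QA\|_{\rm HS}=\|P_HP_{E_1}GQ\|_{\rm HS}\le4t\sqrt{Nk}.$$
Since $dh\ge Nk/48$, Lemma 3 bounds the probability by $C^{nk}t^{d(h-k+d)}$. The exponent of $t$ is at least $nk/8$ in (i) and at least $nk/32$ in (ii).

**Enriched model.** Here $k=m\le 2n$, and $E$ is the range of $G=\binom{-X/\sqrt n}{I_k}$. On $\mathcal G$ we have $\|G\|\le1+C_0$.

Let $[A\ B]$ be a matrix whose rows form an orthonormal basis of $H$, where $A$ has $n$ columns. The event in (i) implies
$$\|B-AX/\sqrt n\|_{\rm HS}\le(1+C_0)t\sqrt k. \tag{6}$$
If the event is nonempty, it follows that
$$\sqrt{n/8}\le\|A\|_{\rm HS}+\|B\|_{\rm HS}\le(1+C_0)\big(\|A\|_{\rm HS}+t\sqrt k\big).$$
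For small $t$ this gives $\|A\|_{\rm HS}^2\ge2c_1n$, with $c_1>0$ absolute. Since $\|A\|\le1$, the matrix $A$ has $\ell\ge c_1n$ singular values that are at least $\sqrt{c_1}$.

Let $Q$ project onto the corresponding right singular vectors. By (6), $QX$ lies within Hilbert–Schmidt distance $Ct\sqrt{\ell k}$ of a fixed matrix. By (T1), this has probability at most $(Ct)^{\ell k}\le(Ct^{c_1})^{nk}$. ∎

### 3.3 Proof of Theorem 1(a) for $N\le3n$

Condition on $X'$. Suppose $T:F\to F'$ is $\varepsilon\sqrt D$-good. Take $U$ as in (3) and $V\in\mathcal U$ as in (4), and put $M=P_{F'}V$. Since $P_{F'}UP_E=0$,
$$\|M-TP_F\|_{\rm HS}\le2\varepsilon\sqrt N,\qquad\|MP_E\|_{\rm HS}\le2\varepsilon\sqrt k.$$
Mirsky's inequality gives $\nu(M)\ge n/2-16\varepsilon^2N\ge n/4$.

Let $H$ be spanned by the right singular vectors of $M$ with singular values at least $1/2$. Then $|P_Hy|\le2|My|$ for all $y$, so
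$$\|P_HP_E\|_{\rm HS}\le4\varepsilon\sqrt k.$$
The subspace $H$ depends only on $V$ and $X'$. By Lemmas 4 and 6(i), the probability that $\mathcal G$ occurs and such a $T$ exists is at most
$$e^{Cnk}(C\varepsilon^c)^{nk}\le e^{-nk}$$
for small $\varepsilon$. The probability of $\mathcal G^c$ is bounded by (T2). ∎

**Remark (heavy tails).** In the pure model, this proof uses only the independence of $X$ from $X'$, the marginal density bounds, and the Hilbert–Schmidt bound. By [RV] and the law of large numbers, it applies to matrices with i.i.d. entries from any fixed law with bounded density and finite variance. For these, $d_{\rm BM}(K,K')\ge cD$ with probability $1-o(1)$ whenever $n<m\le3n$, with $c$ depending on the law.

### 3.4 Proof of Theorem 2 for $k\le n/8$

Suppose $P:F\to F$ is a projection of rank in $[n/4,3n/4]$ and norm at most $\varepsilon\sqrt D$. Take a lift $U$ with $P_FU=PP_F$ as in (3), and take $V\in\mathcal U$ as in (4). Note that $UE\subset E$.

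Let $\lambda\in\{0,1\}$. Since $P_F(U-\lambda I)=(P-\lambda I)P_F$,
$$\operatorname{rank}(U-\lambda I)\le3n/4+k=N-n/4.$$
By Mirsky's inequality, $V-\lambda I$ has at least $n/4-N/25\ge n/8$ singular values that are at most $10\varepsilon$. Let $H_\lambda$ be spanned by the corresponding left singular vectors. It depends only on $V$ and $\lambda$, and $\|P_{H_\lambda}(V-\lambda I)\|\le10\varepsilon$. By (4),
$$\|P_{H_\lambda}(U-\lambda I)P_E\|_{\rm HS}\le12\varepsilon\sqrt k.$$

Apply (1) to $S=U|_E:E\to E$, and choose $\lambda$ with $\nu(S-\lambda I)\ge k/2$. Let $E_1\subset E$ be spanned by the left singular vectors of $S-\lambda I$ with singular values at least $1/2$. Then
$$\dim E_1\ge k/2,\qquad\|P_{H_\lambda}P_{E_1}\|_{\rm HS}\le24\varepsilon\sqrt k.$$
Take a union bound over $V$ and $\lambda$ in Lemma 6(ii). The probability that $\mathcal G$ occurs and such a $P$ exists is at most $2e^{Cnk}(C\varepsilon^c)^{nk}\le e^{-nk}$. Finally, $\mathbb P(\mathcal G^c)\le e^{-n}$. ∎

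## 4. Lower bounds with many generators

In this section $m\ge9n/8$, and $K,K'$ are again the original bodies in $\mathbb R^n$. Put
$$q=2+\log(m/n),\qquad a=\varepsilon\sqrt{n/q}.$$
Then $D\asymp n/q$ in both models. Since $D$ is large, $2\le q\le n$. Let $\mathcal G$ now denote the event $\|X\|_{\rm HS}\le C_0\sqrt{nm}$, which has probability at least $1-e^{-n}$.

The next lemma replaces the bound $\max_j|x_j|\le C\sqrt n$, which can fail when $\log m\gg\sqrt n$.

**Lemma 7.** There is a deterministic set $\mathcal S\subset\mathbb R^m\times CqB_2^n$ with $\#\mathcal S\le e^{Cn}$ such that the following holds with probability at least $1-e^{-n}$. For every $y\in XB_1^m$ there is $(v,w)\in\mathcal S$ with
$$|y-Xv-w|\le\sqrt q.$$

*Proof.* Put $s=\lceil n/q\rceil$. Then $n\le qs\le2n$ and $3em/s\le e^{2q}$.

*Step 1.* We show that, with probability at least $1-e^{-n}$,
$$X\big(B_1^m\cap s^{-1}B_\infty^m\big)\subset C_1Z_q. \tag{7}$$
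The support function of the left side is the seminorm
$$\psi(\theta)=\frac1s\max_{\#I=s}\sum_{i\in I}|\langle x_i,\theta\rangle|.$$
Fix $\theta$ in the polar body $Z_q^\circ$ and put $\xi=|\langle x_1,\theta\rangle|$. By (T3), $\mathbb E\xi^j\le(C\max(1,j/q))^j$. For a small absolute $c_2$, expanding the exponential gives
$$\mathbb Ee^{c_2q\xi}\le e^{c_2Cq}+\sum_{j\ge1}(ec_2C)^j\le e^q.$$
Consequently,
$$\mathbb P(\psi(\theta)>6/c_2)\le\binom ms e^{qs}e^{-6qs}\le e^{-3n}.$$
Take a $1/2$-net of $Z_q^\circ$ in its own norm, of size at most $5^n$. With probability at least $1-e^{-n}$ we have $\psi\le6/c_2$ on the net, and hence $\psi\le12/c_2$ on $Z_q^\circ$. This is (7).

*Step 2.* Let $\tilde\mu$ be the law of $(x_1+g)/\sqrt2$, where $g$ is an independent standard Gaussian vector. It is isotropic and log-concave. By Jensen's inequality, $\sqrt2Z_q(\tilde\mu)$ contains both $Z_q$ and $c\sqrt qB_2^n$. Applying (T3) to $\tilde\mu$ gives
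$$\operatorname{vol}(C_1Z_q+\sqrt qB_2^n)\le C^n\operatorname{vol}(\sqrt qB_2^n).$$
Thus a maximal $\sqrt q$-separated subset $\mathcal W$ of $C_1Z_q$ has at most $e^{Cn}$ points. Also $\mathcal W\subset CqB_2^n$ by (T3).

*Step 3.* Put $\mathcal S=(B_1^m\cap s^{-1}\mathbb Z^m)\times\mathcal W$. By (2), the first factor has at most $e^{2qs}\le e^{4n}$ points.

Given $y=Xu$ with $u\in B_1^m$, round the coordinates of $u$ toward zero to get $v\in B_1^m\cap s^{-1}\mathbb Z^m$. By (7), $X(u-v)\in C_1Z_q$. This vector is therefore within $\sqrt q$ of some $w\in\mathcal W$. ∎

### 4.1 Proof of Theorem 1(a) for $m\ge2n$

Together with Section 3.3, this covers every $N>n$ in both models.

Rounding $B_1^n$ toward zero to $n^{-1}\mathbb Z^n$ and using (2) shows that $\sqrt nB_1^n$ is covered by $e^{Cn}$ unit balls. In both models $K'\subset X'B_1^m+\sqrt nB_1^n$. Apply Lemma 7 to $X'$. With probability at least $1-e^{-n}$, the body $K'$ is covered by $e^{Cn}$ balls of radius $2\sqrt q$. Condition on such an $X'$, and let $\mathcal C$ be the set of centres.

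Suppose $T$ is $a$-good. Since $Tx_j\in aK'$, there is a matrix $Y$ with columns in $a\mathcal C$ such that
$$\|TX-Y\|_{\rm HS}\le2\varepsilon\sqrt{nm}.$$
There are at most $e^{Cnm}$ such matrices. For each of them fix an $m\times h$ matrix $J$ with orthonormal columns and $YJ=0$, where $h=m-n$.

Let $Q$ project onto the first $d=\lceil n/2\rceil$ right singular vectors of $T$. Then
$$\|QXJ\|_{\rm HS}\le\|TXJ\|_{\rm HS}\le2\varepsilon\sqrt{nm}.$$
On $\mathcal G$ we also have $\|XJ\|_{\rm HS}\le C_0\sqrt{nm}$. Moreover, $dh\ge nm/4$ and $d(h-n+d)\ge nm/8$.

Apply Lemma 3 to $XJ$ and sum over $Y$. The probability that $\mathcal G$ occurs and an $a$-good operator exists is at most $C^{nm}\varepsilon^{nm/8}\le e^{-nm}$. ∎

### 4.2 Proof of Theorem 2 for $m\ge9n/8$

Assume that $\mathcal G$ and the event of Lemma 7 occur. Suppose $P$ is a projection of rank in $[n/4,3n/4]$ with $PK\subset aK$.

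Apply Lemma 7 to each vector $Px_j/a$. This gives an $m\times m$ matrix $V$ and an $n\times m$ matrix $W$ with
$$\|PX-XV-W\|_{\rm HS}\le\varepsilon\sqrt{nm},\qquad\|W\|_{\rm HS}\le C\sqrt{qnm}. \tag{8}$$
The pair $(V,W)$ belongs to a deterministic family of size at most $e^{Cnm}$.

The ranks of $P$ and $P-I$ sum to $n$. By (1), there is therefore $\lambda\in\{0,1\}$ with
$$\nu(V-\lambda I)-\operatorname{rank}(P-\lambda I)\ge\frac{m-n}2\ge\frac m{18}.$$
Put $h=\nu(V-\lambda I)$. Let $Q$ be the orthogonal projection onto the orthogonal complement of the range of $P-\lambda I$, and let $d$ be its rank. Then
$$d\ge n/4,\qquad h-n+d\ge m/18. \tag{9}$$
Since $QP=\lambda Q$, (8) gives
$$\|Q(X(V-\lambda I)+W)\|_{\rm HS}\le\varepsilon\sqrt{nm}.$$

The singular value decomposition provides an $m\times h$ matrix $M$, depending only on $V$ and $\lambda$, such that $\|M\|\le2$ and $J=(V-\lambda I)M$ has orthonormal columns. The matrix $A=XJ+WM$ satisfies
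$$\|QA\|_{\rm HS}\le2\varepsilon\sqrt{nm},\qquad\|A\|_{\rm HS}\le C\sqrt{qnm}. \tag{10}$$

Now fix $V,W,\lambda,d$ satisfying (9). Then $A$ is a deterministic translate of an isotropic log-concave matrix, and $dh\ge d(h-n+d)\ge nm/72$. By Lemma 3, the probability that (10) holds for some $Q$ of rank $d$ is at most
$$C^{nm}q^{n^2}\varepsilon^{nm/72}.$$
Since $\log q\le m/n$, we have $q^{n^2}\le e^{nm}$. The sum over all $V,W,\lambda,d$ is thus at most $C^{nm}\varepsilon^{nm/72}\le e^{-nm}$. Together with Section 3.4, this proves the bound on projections.

The remaining assertions of Theorem 2 follow by considering the projection onto the first $\lfloor n/2\rfloor$ vectors of a basis. ∎

## 5. Upper bounds

### 5.1 Proof of Theorem 1(c)

John's theorem gives $d_{\rm BM}(K,K')\le n$, so it suffices to prove the bound $15k$. The two normed spaces are $\ell_1^N/E$ and $\ell_1^N/E'$, where $E,E'$ are the kernels of $\Gamma,\Gamma'$. Hence, for every invertible $U$ with $UE=E'$,
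$$d_{\rm BM}(K,K')\le\|U\|_{1\to1}\|U^{-1}\|_{1\to1}. \tag{11}$$

We use the standard proof of the Kadec–Snobar theorem. Give $W=E+E'$ the inner product associated with the maximal-volume ellipsoid in $W\cap B_1^N$. Then $\|y\|_1\le|y|_W$ on $W$. John's theorem gives a decomposition
$$I_W=\sum_ic_i\,u_i\otimes u_i,\qquad c_i>0,\qquad\sum_ic_i=\dim W\le2k,$$
in which each functional $\langle u_i,\cdot\rangle_W$ has norm $1$ on $(W,\|\cdot\|_1)$.

Extend these to norm-one functionals $f_i$ on $\ell_1^N$. Then $\Pi y=\sum_i c_if_i(y)u_i$ is a projection onto $W$, and
$$|\Pi y|_W^2\le\sum_ic_if_i(y)^2\le2k\|y\|_1^2.$$
Choose an orthogonal map $O$ of $W$ with $OE=E'$, and put $U=I+(O-I)\Pi$. Then $UE=E'$ and $U^{-1}=I+(O^{-1}-I)\Pi$. Both $U$ and $U^{-1}$ have norm at most $1+2\sqrt{2k}$. By (11), the distance is at most $(1+2\sqrt{2k})^2\le15k$. ∎

### 5.2 Proof of Theorem 1(b)

If $m/n$ is bounded by an absolute constant, then $D\ge cn$ and (c) applies. So assume that $m/n$ is large. Put $q=2+\log(m/n)$, now with no upper restriction, and $\rho=\sqrt{1+n/q}$.

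We show that, with probability at least $1-Ce^{-n^{1/4}}$,
$$cZ_q\subset XB_1^m\subset C\rho Z_q. \tag{12}$$
The same then holds for $X'$. In either model it follows that $K\subset C\rho K'$ and $K'\subset C\rho K$. Thus $d_{\rm BM}(K,K')\le C\rho^2\le C(1+D)$.

*The inner inclusion.* This is due to [DGT]; we include a proof with the probability needed here. Let $p=c_3q\ge2$, with $c_3$ small. By the Paley–Zygmund inequality and (T3), for each $\theta\ne0$ one of the two half-spaces
$$\{x:\pm\langle x,\theta\rangle\ge\tfrac12h_{Z_p}(\theta)\}$$
has measure at least $e^{-Cp}\ge\alpha:=\sqrt{n/m}$.

Half-spaces have VC dimension $n+1$, and $\alpha m\ge8$. By the $\varepsilon$-net theorem [BEHW], the sample meets every half-space of measure at least $\alpha$, except with probability
$$2\Big(\frac{2em}{n+1}\Big)^{n+1}2^{-\alpha m/2}\le e^{-n}.$$
The last inequality holds because $m/n$ is large. On this event, $XB_1^m\supset\frac12Z_p\supset cZ_q$.

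*The outer inclusion.* Put $\phi(x)=\|x\|_{Z_q}$. The theorem of Latała and Nayar [LN] states that, for $q\ge2$,
$$(\mathbb E\phi(x_1)^q)^{1/q}\le2\sqrt e\sqrt{(n+q)/q}=2\sqrt e\,\rho.$$
If $q\ge n^{1/4}$, Markov's inequality gives
$$\mathbb P\big(\max_j\phi(x_j)>2e^{7/2}\rho\big)\le me^{-3q}\le ne^{-2q}\le Ce^{-n^{1/4}}.$$

Suppose $q<n^{1/4}$. The function $\phi$ is $1$-Lipschitz, since $Z_q\supset B_2^n$. Klartag's isoperimetric bound [Kl] and the Gromov–Milman inequality [GM] give
$$\mathbb P(\phi(x_1)>\mathbb E\phi(x_1)+t)\le Ce^{-ct/\sqrt{\log n}}.$$
Take $t=\rho\ge n^{3/8}$. A union bound over the $m\le ne^{n^{1/4}}$ columns completes the proof of (12). ∎

### 5.3 Proof of Theorem 1(d)

If $k\ge n$, use (b). If $\log^2n\le k\le n$, then $D^2\ge ck$ and (c) applies. So let $k\le\log^2n$ with $n$ large, and put $\rho=\sqrt{1+k/\log N}\le\sqrt{1+D}$.

**Claim.** Let $B,B'$ be independent standard Gaussian matrices with $k$ columns and with $M,M'\in[N/3,N]$ rows. With probability $1-o(1)$ there is a matrix $A$ with $AB=B'$ and $\|A\|_{1\to1}\le C\rho$.

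*Proof.* Denote the rows by $b_j$ and $b_i'$, and put $\beta=\mathbb E|b_1|\asymp\sqrt k$. Let $t=c_4/\rho$ with $c_4$ small. Let $\chi_{ij}$ be the indicator of the event $\langle b_i',b_j\rangle\ge t|b_i'||b_j|$. Its mean $p$ is the measure of a spherical cap, so
$$p\ge ce^{-Ct^2k}\ge N^{-1/4}.$$
By rotation invariance, $\mathbb E(\chi_{ij}b_j\mid b_i')=\kappa b_i'/|b_i'|$ for a constant $\kappa\ge tp\beta$. Define
$$A^0_{ij}=\frac{\chi_{ij}|b_i'|}{M\kappa}.$$

Given $b_j$, the variables $\chi_{ij}|b_i'|/\beta$, for $i\le M'$, are independent. They have mean $p$, and second and fourth moments at most $Cp$. By the fourth moment inequality, their sum exceeds $2M'p$ with probability at most $C(M'p)^{-2}\le CN^{-3/2}$. A union bound over $j$ gives $\|A^0\|_{1\to1}\le6/t$ with probability $1-o(1)$.

Row $i$ of $A^0B$ has conditional mean $b_i'$. The rows $w_i$ of $B'-A^0B$ therefore satisfy
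$$\mathbb E|w_i|^2\le \frac{k^2p}{M\kappa^2}\le\frac{Ck}{Mpt^2}\le N^{-1/2}.$$
By Markov's inequality and standard Gaussian estimates, with probability $1-o(1)$ we have
$$\sum_i|w_i|\le N^{4/5},\qquad B^TB\succeq\tfrac M2I,\qquad\max_j|b_j|\le N^{1/10}.$$
Put $A=A^0+(B'-A^0B)(B^TB)^{-1}B^T$. Then $AB=B'$, and
$$\|A-A^0\|_{1\to1}\le N^{4/5}\cdot\frac6N\cdot N^{1/10}=o(1).$$
This proves the claim.

The kernels $E,E'$ are independent and Haar distributed. Realize them as the ranges of independent Gaussian matrices $\binom{G_1}{G_2}$ and $\binom{G_1'}{G_2'}$, with blocks of $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ rows. Applying the claim twice, up to a factor $\sqrt2$, gives
$$A_1G_2=G_1'-G_1,\qquad A_2G_1'=G_2'-G_2,\qquad\|A_i\|_{1\to1}\le C\rho.$$
As in the Lindenstrauss–Rosenthal argument for quotients of $\ell_1$, compose two shears:
$$U=\begin{pmatrix}I&0\\A_2&I\end{pmatrix}\begin{pmatrix}I&A_1\\0&I\end{pmatrix}.$$
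Then $UE=E'$, and both $U$ and $U^{-1}$ have norm at most $C\rho^2$ on $\ell_1^N$. By (11), $d_{\rm BM}(K,K')\le C\rho^4\le C(1+D)^2$. ∎
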